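# Light and heavy particles beyond bunchwise balance: A sharp criterion for Gibbsian steady states

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Light-Heavy model, two species of particles are coupled to a fluctuating surface through three bias parameters $a,b,b'$. Bunchwise balance is known to give a product steady state exactly on the plane $R=2a+b+b'=0$. We prove that no steady state off this plane is described by a short-ranged Hamiltonian. For all strictly positive rates with $R\neq0$, and at all nonzero densities, swapping two particles or two tilts on a ring of $N$ sites can change the steady state weight by a factor of at least $e^{\gamma\sqrt N}$, with $\gamma>0$. On the infinite lattice, a Gibbsian steady state exists if and only if $R=0$. These results cover the disordered phase, arbitrarily close to the plane, and any ratio of particle and surface time scales. The proof follows a domain wall backward in time and shows that finitely many defects placed on it change the exponential growth rate of the weight of its histories.

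## I. Introduction

A driven lattice gas can carry a current and still have the steady state of an equilibrium system with short-ranged interactions. The asymmetric exclusion process has a product steady state, and other one-dimensional models with two or three species have Ising-like ones [1,2]. For interactions of a given finite range, stationarity can be tested algebraically [3]. It is harder to decide whether *any* summable interaction describes the steady state. For the totally asymmetric process with second class particles the answer is negative [4], but in that case an exact solution is available.

### Exact steady states of particles on a fluctuating surface

The Light-Heavy (LH) model [5–7] couples hard-core particles to the slopes of a surface. Mahapatra, Ramola and Barma [8] introduced bunchwise balance and showed that the steady state is a product measure if and only if

$$R=2a+b+b'=0. \tag{1}$$

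Khamrai and Chatterjee [9] extended this criterion to unequal particle and surface time scales. Later work has derived the fluctuating hydrodynamics at biases of order $1/N$ [10], and has found exponentially decaying pair correlations in simulations of the disordered phase [11].

These results leave open whether the plane (1) belongs to a larger family of short-ranged steady states. In particular, one might expect a small nonzero $R$ to generate only weak local interactions. We show that this never happens.

### Summary of Main Results

All rates are assumed strictly positive. A *swap* interchanges a light and a heavy particle, or an up and a down tilt, at any distance. For the steady state $\pi$ on a ring of $N$ sites, let

$$\Delta=\max\{\,|\ln\pi(c)-\ln\pi(c')| : c,c'\text{ differ by one swap}\,\}. \tag{2}$$

This is the largest cost of a swap in the effective Hamiltonian $-\ln\pi$. On the plane (1), $\Delta=0$.

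**Theorem 1.** *Fix rates with $R\ne0$, and fix $\rho>0$. There are $\gamma>0$ and $N_0$ such that*

$$\Delta\ge\gamma\sqrt N$$

*whenever $N\ge N_0$ and the numbers of light particles, heavy particles, up tilts and down tilts are each at least $\rho N$.*

To interpret this, write $-\ln\pi=\sum_B\Phi_B$ in any way, where $\Phi_B$ depends on the variables in the set $B$. Many-body and $N$-dependent terms are allowed. A swap changes two variables, so

$$\max_i\sum_{B\ni i}\|\Phi_B\|_\infty\ge\tfrac14\gamma\sqrt N .$$

Every uniformly summable interaction is therefore excluded. So is every product of fixed finite matrices with strictly positive entries, for which $\Delta$ is bounded.

A measure on the infinite lattice has *uniformly finite energy* if there is a constant $K$ such that, on every finite interval, reversing one variable changes the probability of a pattern by a factor of at most $e^K$. Every Gibbs measure of a uniformly summable interaction has this property [12].

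**Theorem 2.** *The LH model on the infinite lattice has a stationary measure with uniformly finite energy if and only if $R=0$. In particular, for $R\neq0$ no stationary measure is Gibbsian, whether or not it is translation invariant.*

Section II defines the model, and Section III expresses the weights as sums over histories. Section IV contains the main step, a comparison of walls with and without defects. Sections V and VI prove the two theorems, and Section VII discusses their scope.

## II. The Light-Heavy Model

### A. The Model

Site $j$ holds a heavy particle $\bullet$ ($\sigma_j=1$) or a light particle $\circ$ ($\sigma_j=-1$). Bond $j+\frac12$ holds a down tilt $\diagdown$ ($\tau_{j+1/2}=1$) or an up tilt $\diagup$ ($\tau_{j+1/2}=-1$). The updates are as follows.

| Update | Rate | Reverse rate |
|---|---|---|
| $\bullet\diagdown\circ\to\circ\diagdown\bullet$ and $\circ\diagup\bullet\to\bullet\diagup\circ$ | $p$ | $q$ |
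| $\diagup\bullet\diagdown\to\diagdown\bullet\diagup$ | $p_1$ | $q_1$ |
| $\diagdown\circ\diagup\to\diagup\circ\diagdown$ | $p_2$ | $q_2$ |

The six rates are arbitrary positive numbers, and the biases are defined by

$$2a=p-q,\qquad 2b=p_1-q_1,\qquad 2b'=p_2-q_2 .$$

In Ref. [8] each pair of rates sums to one. On a ring, the dynamics is irreducible at fixed particle and tilt numbers, so $\pi$ is unique and positive.

### B. Phase Diagram and Symmetries

For $a>0$, earlier studies find a disordered phase at $b+b'<0$ and ordered phases at $b+b'>0$. The boundary between them shows fluctuation dominated phase ordering [7,8]. Within the ordered region there is a locus of detailed balance with a long-ranged Hamiltonian [6,7]. Our proofs use none of these facts.

We do use two symmetries. Reversing all tilts interchanges each rate with its reverse, which changes the signs of $a,b,b'$. Reversing all tilts and all particles interchanges $(p_1,q_1)$ with $(p_2,q_2)$. For $R\ne0$ we may therefore assume

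$$a\ge0,\qquad b\le b',\qquad R<0\ \text{ if }a=0. \tag{3}$$

Below, $C$ denotes a positive constant that may change from line to line. It never depends on $N$, $\Delta$, the time $t$ or the length $\ell$.

## III. Steady State Weights from Backward Histories

Following Ref. [8], define interfaces $\mathcal I_{j+1/2}=(\sigma_{j+1}-\sigma_j)/2$, bends $\mathcal B_j=(\tau_{j-1/2}-\tau_{j+1/2})/2$, and the cross-correlation

$$S=\sum_j\mathcal I_{j+1/2}\,\tau_{j+1/2}=\sum_j\mathcal B_j\,\sigma_j .$$

Let $r(c\to c')$ denote the transition rates, and let $r(c)$ be the total rate of leaving $c$. The rate count behind bunchwise balance [8,9] is

$$\sum_{c'}r(c'\to c)-r(c)=R\,S(c). \tag{4}$$

Indeed, the particle updates contribute $2aS$. Since $\sum_j\mathcal B_j=0$, the bends at heavy sites sum to $S/2$ and those at light sites sum to $-S/2$. The tilt updates therefore contribute $(b+b')S$.

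Let $\tilde L$ generate the *backward process*, which jumps from $c$ to $c'$ at rate $r(c'\to c)$. This is the LH dynamics with all biases reversed, and $\mathbb E$ will always refer to it. By (4), the master equation reads $\partial_t\pi_t=(\tilde L+RS)\pi_t$. Its Feynman–Kac solution is

$$\pi_t(c)=\mathbb E_c\Big[e^{R\int_0^tS(c_u)du}\,\pi_0(c_t)\Big]. \tag{5}$$

In the steady state, optional stopping gives, for every bounded stopping time $T$,

$$\pi(c)=\mathbb E_c\Big[e^{R\int_0^TS(c_u)du}\,\pi(c_T)\Big]. \tag{6}$$

Related path representations underlie McLennan ensembles [13]. Using (4) again, the density contributed to (6) by one history is

$$\Big(\prod_{\text{jumps}}\text{backward rate}\Big)\,e^{-\int_0^Tr(c_u)du}\,\pi(c_T). \tag{7}$$

## IV. Bare and Dressed Walls

We now find two local structures that differ by a fixed number of swaps but whose histories gain weight at different exponential rates. The idea of diagnosing non-Gibbsianness through the histories of special configurations also appears in Ref. [14], for time-evolved spin systems.

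### A. Definitions

We use three *sharp walls* on an infinite line:

- The *heavy valley* has only heavy particles, with down tilts to the left of a site and up tilts to its right.
- The *light valley* is the same with only light particles.
- The *interface* has only down tilts, with heavy particles to the left of a bond and light particles to its right.

The variables that change across the wall (tilts or particles) form the *host*. A reversed variable on the other sublattice is a *marker*.

A *core* consists of two separate lines. One starts with a sharp wall at its origin. The other, the *parking line*, starts in the uniform state found to the right of the wall. We add $k$ consecutive markers, centered on the wall in the *dressed* core and on the origin of the parking line in the *bare* core. Cores evolve under $\tilde L$.

For a core state $\xi$, let $A$ be the least number of nearest-neighbor host exchanges that restore the sharp wall. Equivalently, $A$ is the area of the Young diagram that encodes the host. Let $X_1,\dots,X_k$ be the marker positions, and put

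$$Z=A+\sum_i|X_i| .$$

We need three elementary facts.

1. An update changes $Z$ by at most one. All deviations from the sharp, marker-free pattern lie within distance $Z+1$ of the origins.
2. If $d$ host variables are misplaced on each side of the wall, then $A\ge d^2$. Hence $\xi$ is at most $\sqrt Z+k$ swaps from either initial core.
3. If $n$ of the available host exchanges lower $A$, then $n+1$ raise it, and $n(n+1)/2\le A$.

Let $s(\xi)$ be the change in $S$ due to the markers. A light marker contributes $-2\mathcal B$, a heavy marker $2\mathcal B$, and an up-tilt marker $-2\mathcal I$, each evaluated at its own position. Thus $|s|\le2k$, and $s=0$ throughout the evolution of a bare core. Set $\mathcal G=\tilde L+Rs$.

**Lemma.** *Let $R\ne0$. One can choose a wall and a number $k$, and label the two initial cores $\xi_+$ and $\xi_-$, so that the following holds. There are constants $\kappa>0$ and $\lambda_+>\lambda_-$, and functions $W_\pm\ge0$ on the states reachable from $\xi_\pm$, with $W_\pm(\xi_\pm)=1$ and*

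$$\mathcal GW_+\ge\lambda_+W_+,\qquad W_+\le Ce^{-\kappa Z}, \tag{8}$$

$$\mathcal GW_-\le\lambda_-W_-,\qquad W_-\ge C^{-1}e^{\kappa Z}. \tag{9}$$

The proof occupies Sections IV B–E.

### B. The Bare Core

We always choose a wall that is unstable under the original dynamics: host exchanges raise $A$ at a rate $\alpha$ and lower it at a rate $\beta<\alpha$. Under $\tilde L$ these rates are interchanged. For $1<e^\kappa\le\alpha/\beta$,

$$\begin{aligned}\beta(e^{\kappa}-1)(n+1)+\alpha(e^{-\kappa}-1)n&\le\beta(e^\kappa-1),\\ \beta(e^{-\kappa}-1)(n+1)+\alpha(e^{\kappa}-1)n&\ge-\beta\kappa .\end{aligned} \tag{10}$$

The parked markers have at most $2k$ available moves. For the bare core and small $\kappa$, it follows that

$$\mathcal Ge^{\kappa Z}\le C\kappa\, e^{\kappa Z},\qquad \mathcal Ge^{-\kappa Z}\ge-C\kappa\, e^{-\kappa Z},$$

with $C$ independent of $\kappa$. The bare core thus satisfies either (8) or (9), with $\lambda$ as close to zero as we wish. It remains to find a dressed core that satisfies (8) with a fixed positive $\lambda$, or (9) with a fixed negative $\lambda$, for all small $\kappa$.

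For $k=1$, we use a positive function $w$ that changes only when the marker hops or the host exchanges across it. The ratio $V=\mathcal Gw/w$ will depend only on the marker's two neighbors. The marker alters the rate of at most one host exchange, and its own hops leave $A$ unchanged. Hence (10) gives two sufficient conditions for small $\kappa$:

- If $V\ge\delta>0$ and $w$ decays exponentially in $|X|$, then $we^{-\kappa A}$ satisfies (8) with $\lambda_+=\delta-C\kappa$.
- If $V\le-\delta<0$ and $w$ grows exponentially in $|X|$, then $we^{\kappa A}$ satisfies (9) with $\lambda_-=-\delta+C\kappa$.

### C. A Light Particle in a Heavy Valley

The heavy valley is unstable when $b<0$. Dress it with one light particle. Let $h\ge|X|$ be the height of this particle above the bottom of the sharp valley, and take $w=x^h$. Such exponentials of the height are familiar from Gärtner's transformation [15].

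Under $\tilde L$, the marker climbs one unit at rate $q$ and descends one unit at rate $p$. A flip at its site raises it by two units at rate $q_2$, or lowers it by two at rate $p_2$. On a slope, in a local valley and on a local hill, respectively,

$$\begin{aligned}V_{\rm sl}&=(qx-p)(1-x^{-1}),\\ V_{\rm val}&=2q(x-1)+q_2(x^2-1)-2R,\\ V_{\rm hill}&=2p(x^{-1}-1)+p_2(x^{-2}-1)+2R.\end{aligned} \tag{11}$$

*Case 1: $R<0$.* By (3), $b<0$. Put $P=p+p_2$ and $Q=q+q_2$. Then $P-Q=2(a+b')\ge R$, so $Q\le P+|R|$. Choose

$$x=\frac{P}{P+|R|}<1 .$$

Since $q\le p$, we have $V_{\rm sl}>0$. The inequality $y^2-1>2(y-1)$ for $y\ne1$ gives

$$V_{\rm hill}>2P(x^{-1}-1)-2|R|=0,\qquad V_{\rm val}>2|R|-2Q(1-x)\ge0 .$$

The dressed core is therefore $\xi_+$.

*Case 2: $R>0$, $b+b'\le0$, and either $b\le-a$ or $p_2/q_2\ge p/q$.* Here $a>0$, and both alternatives imply $b<0$. Let $x>1$ solve $V_{\rm val}=0$. Then

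$$2q(x-1)<2R\le4a=2(p-q).$$

Thus $g=p-qx$ lies in $(0,2a)$, and $V_{\rm sl}<0$. The equation $V_{\rm val}=0$ can be written as $p_2-q_2x^2=2|b|-2g$. Substituting this in the identity

$$V_{\rm val}+V_{\rm hill}=2V_{\rm sl}+(q_2x^2-p_2)(1-x^{-2})$$

gives

$$V_{\rm hill}=-\frac{2(x-1)}{x^2}\,\big[\,|b|(x+1)-g\,\big].$$

If $b\le-a$, the bracket is positive because $g<2a$. In the other alternative, $x<p/q\le p_2/q_2$ and $|b|\ge b'$, so

$$|b|(x+1)-g=|b|x+\tfrac12(p_2-q_2x^2)\ge\tfrac12(x+1)(p_2-q_2x)>0 .$$

Hence $V_{\rm hill}<0$. Decreasing $x$ slightly, while keeping $x>1$, makes all three values in (11) negative. The dressed core is $\xi_-$.

### D. An Up Tilt at an Interface

*Case 3: $R>0$, $b+b'\le0$, $b>-a$ and $p_2/q_2<p/q$.* The interface is unstable because $a>0$. Dress it with one up tilt.

Let $m_1$ count the heavy particles to the right of the marker, and $m_2$ the light particles to its left. Then $m_2-m_1=X$. Take

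$$w=x_1^{-m_1}x_2^{-m_2},\qquad x_i=\frac{p+p_i}{q+q_i}.$$

Since $b'\ge b>-a$, both $x_i$ exceed one, so $w$ decays exponentially in $|X|$. Since $b\le0$, we also have $p_1/q_1<p/q$. Hence $x_i>p_i/q_i$ for both $i$.

Under $\tilde L$, a marker hop lowers $m_i$ at rate $q_i$ or raises it at rate $p_i$. An exchange across the marker lowers both counts at rate $q$ or raises both at rate $p$. Between two heavy particles ($i=1$) or two light particles ($i=2$),

$$V=(q_ix_i-p_i)(1-x_i^{-1})>0 .$$

For the two remaining neighborhoods, we use

$$\sum_i(q+q_i)(x_i-1)=\sum_i(p+p_i)(1-x_i^{-1})=2R .$$

This gives

$$\begin{aligned}V_{\circ\diagup\bullet}&=\sum_iq_i(x_i-1)+q(x_1x_2-1)-2R=q(x_1-1)(x_2-1),\\ V_{\bullet\diagup\circ}&=\sum_ip_i(x_i^{-1}-1)+p(x_1^{-1}x_2^{-1}-1)+2R=p(1-x_1^{-1})(1-x_2^{-1}).\end{aligned}$$

Both are positive, so the dressed core is $\xi_+$.

### E. A Heavy Cluster in a Light Valley

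*Case 4: $b+b'>0$.* By (3), $b'>0$, so the light valley is unstable. Dress it with $k=4M+5$ heavy particles. This creates three sharp walls: the interface $\circ\diagdown\bullet$, a heavy valley, and the interface $\bullet\diagup\circ$.

Consider the finite set of states in which each of these walls has area at most $M$. On this set the three walls do not touch, and $s=2$. The restriction of the matrix $\mathcal G$ is therefore $2R$ plus the sum of three independent wall generators, each killed when its area exceeds $M$.

The Appendix shows that a wall with raising rate $r_+$ and lowering rate $r_-$ has a top eigenvalue of at least $-\max(r_+-r_-,0)-o(1)$ as $M\to\infty$. Under $\tilde L$, the pair $(r_+,r_-)$ equals $(p,q)$ for each interface and $(p_1,q_1)$ for the valley. The top eigenvalue of the restriction is thus at least

$$2R-4a-2\max(b,0)-o(1)=2\min(b',\,b+b')-o(1).$$

Fix $M$ so that this eigenvalue is positive, and call it $\lambda_+$. Its Perron eigenvector, extended by zero, satisfies (8) for any $\kappa$. The dressed core is $\xi_+$.

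Cases 1–4 exhaust (3), and the Lemma follows. ∎

### F. Growth of the Weights

Let $F_t=\exp\big(R\int_0^ts(\xi_u)\,du\big)$. For a large integer $\ell$, let $T_c$ be the first time at which $Z=\ell$. Write $\mathbb E_\pm$ for the core process started at $\xi_\pm$.

Stopped at $T_c$, the process has finitely many states. By (9), $e^{-\lambda_-t}F_tW_-(\xi_t)$ is then a supermartingale. Together with $\Delta\sqrt Z\le\kappa Z+\Delta^2/4\kappa$, this gives, for any $\Delta\ge0$,

$$\mathbb E_-\big[F_te^{\Delta\sqrt{Z_t}};\,T_c>t\big]\le Ce^{\lambda_-t+\Delta^2/4\kappa}, \tag{12}$$

$$\mathbb E_-\big[F_{T_c};\,T_c\le t\big]\le Ce^{Ct-\kappa\ell}. \tag{13}$$

By (8), the stopped process $e^{-\lambda_+t}F_tW_+(\xi_t)$ is a submartingale that starts at one. On $\{T_c\le t\}$ its value is at most $Ce^{Ct-\kappa\ell}$, since $|s|\le2k$. Therefore

$$\mathbb E_+\big[F_te^{-\Delta\sqrt{Z_t}};\,T_c>t\big]\ge C^{-1}e^{\lambda_+t-\Delta^2/4\kappa}\big(1-Ce^{Ct-\kappa\ell}\big). \tag{14}$$

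## V. Steady State on a Ring

We now prove Theorem 1 by placing the two cores in identical surroundings, whose contribution to the weights will cancel.

### A. Two Configurations

Let $\ell=\lfloor\rho N/200\rfloor$ and $t=\varepsilon\ell$, where $\varepsilon>0$ is a sufficiently small constant. Arrange the particles in one heavy and one light block, and the tilts in one up and one down block. Choose the block sizes so that adding the $k$ markers gives the prescribed numbers.

Shift the tilts relative to the particles so that one of the four walls is the wall of the Lemma, and all walls are at least $20\ell$ apart. This is possible for large $N$. At least $\rho N-C$ shifts give the required wall, and each of the four interface–bend pairs excludes at most $40\ell$ shifts.

Put the parking origin $10\ell$ to the right of the chosen wall, and let $c_\pm$ carry the markers as in $\xi_\pm$. These configurations differ by $k$ swaps, so

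$$\pi(c_+)\le e^{k\Delta}\pi(c_-). \tag{15}$$

The other three walls form the *exterior* $\zeta$. Each evolves as an exclusion process started from a step. Call the two variables initially adjacent to such a wall its *leaders*. No variable overtakes a leader of its own kind. Let $T_e$ be the first time at which one of the six leaders has advanced by $\ell$.

Until $\min(T_c,T_e)$, the core and the exterior evolve independently, and $S=S_0+s(\xi)$ with a constant $S_0$. For core states with $Z\le\ell$, define

$$Y_u(\xi)=e^{RS_0u}\,\mathbb E\big[\pi(\xi,\zeta_u);\,T_e>u\big],\qquad Y_u=Y_u(\xi_-)>0,$$

where only the exterior is averaged. Definition (2) and fact 2 of Section IV A give

$$|\ln Y_u(\xi)-\ln Y_u|\le\Delta(\sqrt Z+k). \tag{16}$$

In (6) at time $t$, keep only the histories with $T_c,T_e>t$. By (14) and (16), for small $\varepsilon$ and large $N$,

$$\pi(c_+)\ge C^{-1}Y_t\,e^{\lambda_+t-k\Delta-\Delta^2/4\kappa}. \tag{17}$$

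### B. Upper Bound on the Second Weight

Apply (6) at $T=\min(t,T_c,T_e)$. Write $\pi(c_-)=I_t+I_c+I_e$, according to which time comes first. By (12) and (16),

$$I_t\le CY_t\,e^{\lambda_-t+k\Delta+\Delta^2/4\kappa}. \tag{18}$$

*The core spreads.* Applying (6) at a time $u\le t$, and keeping only histories in which the core never jumps, gives $Y_u\le e^{Ct}\pi(c_-)$. With (13) and (16),

$$I_c=\mathbb E_-\big[F_{T_c}Y_{T_c}(\xi_{T_c});\,T_c\le t\big]\le Ce^{\Delta(\sqrt\ell+k)+Ct-\kappa\ell}\,\pi(c_-). \tag{19}$$

*A leader escapes.* These histories are improbable, but they could end in configurations of large weight. We therefore compare them with other histories that have the same endpoint.

Fix the escaping leader, and fix the times and directions of its $i\ge\ell$ jumps. This also fixes $T$. At every time before $T$, modify the configuration by swapping the leader with the variable at the leader's final position.

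The modified history starts from a configuration $c'$ that is one swap away from $c_-$, and it ends at the same configuration $c_T$. In it, the leader stays at rest. All other jumps remain allowed and keep their rates, because no other variable of the leader's kind reaches that position before $T$. The map is injective once the leader's path is fixed.

At any time the two histories differ in at most two variables, so their values of $r(c_u)$ differ by at most $C$. By (7), the original density is at most $C^ie^{Ct}$ times the modified one. By (6), the modified densities integrate to at most $\pi(c')\le e^\Delta\pi(c_-)$. Summing over the leader's paths gives

$$I_e\le6\,e^{\Delta+Ct}\,\pi(c_-)\sum_{i\ge\ell}\frac{(Ct)^i}{i!}\le6\,e^{\Delta+Ct-\ell}\,\pi(c_-). \tag{20}$$

The last step uses $\sum_{i\ge\ell}y^i/i!\le e^{ey-\ell}$ and enlarges $C$.

### C. The Cost of a Swap

If $\Delta>\kappa\sqrt\ell/4$, there is nothing to prove. Otherwise (19) and (20) give $I_c+I_e\le\pi(c_-)/2$ for small $\varepsilon$ and large $N$. Hence $\pi(c_-)\le2I_t$. When we combine (15), (17) and (18), the unknown factor $Y_t$ cancels, leaving

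$$(\lambda_+-\lambda_-)\,t\le C+3k\Delta+\frac{\Delta^2}{2\kappa}. \tag{21}$$

Since $t=\varepsilon\lfloor\rho N/200\rfloor$, this forces $\Delta\ge\gamma\sqrt N$ for large $N$. ∎

## VI. Steady States on the Infinite Lattice

For $R=0$, Eq. (4) shows that the homogeneous product measures are stationary on every ring, and hence on the infinite lattice. At densities strictly between zero and one, they have uniformly finite energy.

Now let $R\ne0$, and suppose that $\mu$ is stationary and has uniformly finite energy with constant $K$. Put $\Delta=2K$. We fix $t$ and let $\ell\to\infty$.

Take the marginal of $\mu$ on an interval of length $200\ell$, and close this interval into a ring. Call the resulting distribution $\pi_0$, and let $\pi_t$ be its evolution on the ring. A swap changes $\ln\pi_0$ by at most $\Delta$, and every configuration has $\pi_0\ge e^{-C\ell}$.

Let $E_\pm$ be the event that the central interval of length $100\ell$ contains exactly the sharp wall at its center, with the markers of $\xi_\pm$. The parking origin is again at $10\ell$.

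Couple the ring and the line by using the same Poisson clocks [16]. A discrepancy can reach the central interval only through a chain of at least $\ell$ successive clock rings. This has probability at most $(Ct)^\ell/\ell!$. Since $\mu$ is stationary and $\mu(E_\pm)\ge e^{-C\ell}$,

$$\pi_t(E_\pm)/\mu(E_\pm)\to1 . \tag{22}$$

Take $c_\pm\in E_\pm$ that agree outside the central interval, and apply (5). The exterior now consists of the variables farther than $20\ell$ from the center. Let $T_e$ be the first time at which the exterior changes a variable within $30\ell$ of the center.

The exterior is initially uniform on each side out to distance $50\ell$, so the same chain estimate bounds the probability that $T_e\le t$. By fact 3, the core's total jump rate after $i$ jumps is at most $C\sqrt{i+1}$. The probability of at least $m$ core jumps is therefore at most $(Ct)^m/\sqrt{m!}$. The event $T_c\le t$ requires $m\ge\ell-C$.

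Both probabilities are superexponentially small in $\ell$, while the integrand in (5) lies between $e^{-C(1+t)\ell}$ and $e^{C(1+t)\ell}$. These events thus contribute a vanishing fraction of $\pi_t(c_\pm)$, uniformly in the exterior configuration.

On the remaining histories, the core and the exterior are independent, and $S=S_e(\zeta)+s(\xi)$ for a function $S_e$ of the exterior alone. The function

$$Y_t(\xi)=\mathbb E\Big[e^{R\int_0^tS_e(\zeta_u)du}\,\pi_0(\xi,\zeta_t);\,T_e>t\Big]$$

obeys (16). For large $\ell$, Eqs. (12) and (14) now give

$$\pi_t(c_+)\ge C^{-1}e^{(\lambda_+-\lambda_-)t-2k\Delta-\Delta^2/2\kappa}\,\pi_t(c_-).$$

Sum over the exterior, and use (22) together with $\mu(E_+)\le e^{k\Delta}\mu(E_-)$. This yields (21) for every $t$, with $\Delta$ fixed. Since $\lambda_+>\lambda_-$, that is impossible, and Theorem 2 follows. ∎

## VII. Conclusions and Discussion

The condition $2a+b+b'=0$ was known to characterize product steady states of the LH model. For strictly positive rates, we have shown that it also characterizes the existence of Gibbsian steady states. Off the plane, the largest cost of one swap grows at least as $\sqrt N$. Long-ranged effective interactions, previously known on the detailed balance locus, thus occur everywhere except on the bunchwise balance plane.

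The configurations that exhibit this cost contain long pure domains and are rare in a disordered state. Our results therefore do not conflict with the rapidly decaying pair correlations reported in Ref. [11]. They also give no formula for the weights at $R\ne0$, but they constrain the form that any exact solution can take.

The true growth of $\Delta$ remains open. Stationarity gives $\pi(c')r(c'\to c)\le\pi(c)r(c)\le CN\pi(c)$, and a swap can be made with at most $2N$ updates. Hence $\Delta\le CN\ln N$. The square root in Theorem 1 comes from the term $\Delta^2$ in (21), and we have not shown that it is optimal. Models in which some rates vanish are also outside our proof.

## Appendix: Top Eigenvalue of a Killed Wall

Consider Young diagrams in which each addable box appears at rate $r_+$ and each removable box disappears at rate $r_-$. Let $\Lambda_M(r_+,r_-)$ be the top eigenvalue of the generator restricted to $A\le M$. We show that

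$$\liminf_{M\to\infty}\Lambda_M(r_+,r_-)\ge-\max(r_+-r_-,0).$$

The chain is reversible with weights $(r_+/r_-)^A$. If $r_+<r_-$, the Rayleigh quotient of the constant function gives

$$\Lambda_M\ge-r_+(M+1)\,\mathcal P(M)\,(r_+/r_-)^M\to0,$$

because the number $\mathcal P(M)$ of partitions of $M$ grows subexponentially.

In general, the symmetrized matrix has off-diagonal entries $\sqrt{r_+r_-}$ between neighboring diagrams. Its diagonal entries are $-(r_++r_-)n-r_+$, where $n$ counts removable boxes.

If $r_+\ge r_-$, compare with the rates $r_+'=r_--\eta$ and $r_-'=r_++\eta$, where $0<\eta<r_-$. These have the same sum and a smaller product. The top eigenvalue increases with the matrix entries, so

$$\Lambda_M(r_+,r_-)\ge\Lambda_M(r_+',r_-')-(r_+-r_-)-\eta .$$

Since $r_+'<r_-'$, the claim follows on taking $M\to\infty$ and then $\eta\to0$.

## References

[1] S. Katz, J. L. Lebowitz and H. Spohn, J. Stat. Phys. **34**, 497 (1984).

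[2] J. M. Luck and C. Godrèche, *Nonequilibrium stationary states with Gibbs measure for two or three species of interacting particles*, arXiv:cond-mat/0604274.

[3] L. Fredes and J.-F. Marckert, *Invariant measures of discrete interacting particle systems: Algebraic aspects*, arXiv:1711.07713.

[4] E. R. Speer, *The two species totally asymmetric simple exclusion process*, in *On Three Levels* (Plenum, 1994).

[5] R. Lahiri and S. Ramaswamy, Phys. Rev. Lett. **79**, 1150 (1997).

[6] R. Lahiri, M. Barma and S. Ramaswamy, Phys. Rev. E **61**, 1648 (2000).

[7] S. Chakraborty, S. Chatterjee and M. Barma, Phys. Rev. E **96**, 022127 (2017).

[8] S. Mahapatra, K. Ramola and M. Barma, Phys. Rev. Research **2**, 043279 (2020); arXiv:2007.02971.

[9] C. Khamrai and S. Chatterjee, Phys. Rev. E **109**, 054125 (2024); arXiv:2406.01214.

[10] S. Prakash, M. Barma and K. Ramola, *Exact fluctuating hydrodynamics of the scaled Light-Heavy model*, arXiv:2503.16103.

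[11] S. Prakash, M. Barma and K. Ramola, *Critical behavior and crossover scaling in the Light-Heavy model*, arXiv:2608.18016.

[12] A. C. D. van Enter, R. Fernández and A. D. Sokal, J. Stat. Phys. **72**, 879 (1993).

[13] C. Maes and K. Netočný, *Rigorous meaning of McLennan ensembles*, arXiv:0911.1032.

[14] A. C. D. van Enter, R. Fernández, F. den Hollander and F. Redig, Moscow Math. J. **10**, 687 (2010).

[15] J. Gärtner, Stochastic Process. Appl. **27**, 233 (1988).

[16] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
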